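\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{\bf Classification of maximally superintegrable Benenti systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all analytic Benenti systems with at least three degrees of freedom that are maximally superintegrable with integrals polynomial or rational in momenta, of arbitrary degree. The list includes two exceptional three-dimensional families, for which we construct the additional integrals.
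\end{abstract}

A Liouville integrable system with $n$ degrees of freedom can have up to $2n-1$ functionally independent integrals of motion, and it is called \emph{maximally superintegrable} when this bound is attained. To establish this property it is enough to exhibit the integrals. To rule it out is harder, because there is no a priori bound on their degree in momenta.

For this reason most classification results concern integrals of a fixed low degree, see \cite{mpw}, and \cite{ksv} for quadratic integrals in higher dimensions. For the separable systems of Benenti \cite{ben}, increasingly general sufficient conditions are known. B\l aszak and Sergyeyev \cite{bs} treated monomial separation relations, and their result was extended in \cite{ser,bm}. Systems with quadratic integrals that separate in generic elliptic coordinates and their limits appear in \cite{kkm}, and Tsiganov \cite{ts10} derived such systems from the Richelot integrals of the Abel equations. The work closest to ours is \cite{ts20}, where Tsiganov shows that these systems keep a full set of rational integrals when the separated momenta are divided by positive integers.

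In this letter we obtain necessary and sufficient conditions for all $n\geq3$. The $2n$ functions that define the system are arbitrary analytic functions, and the integrals need only exist locally in the configuration space. For $n\geq4$ we show that the construction of \cite{ts20}, with singular curves allowed, gives all maximally superintegrable systems, and that a full set of polynomial integrals exists only when quadratic ones suffice. For $n=3$ there are exactly two further families, which to our knowledge are new.

Let $f_j\not\equiv0$ and $U_j$, $j=1,\dots,n$, be holomorphic functions on pairwise disjoint discs, and assume throughout that $n\geq3$. In canonical coordinates $(\lambda,\mu)$ the commuting Hamiltonians $H_1,\dots,H_n$ of the Benenti system are defined by
\begin{equation}\label{sep}
\tfrac12 f_j(\lambda_j)\mu_j^2+U_j(\lambda_j)=H(\lambda_j),\quad j=1,\dots,n,
\qquad H(\lambda)=\sum_{r=1}^nH_r\lambda^{n-r}.
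\end{equation}
The dynamics is that of $H_1=\sum_j(\frac12f_j\mu_j^2+U_j)/\Delta_j$, where $\Delta_j=\prod_{i\neq j}(\lambda_j-\lambda_i)$. We call an integral of $H_1$ \emph{rational} or \emph{polynomial} if it is so in the momenta, with coefficients meromorphic on some, possibly small, polydisc. Real analytic systems are covered by taking real and imaginary parts.

Put $X_r=\{\cdot,H_r\}$, $y_j=f_j\mu_j$ and $u_j=H(\lambda_j)-U_j$, so that $y_j^2=2f_ju_j$. Let $\p_j$ denote $\p/\p\lambda_j$ at fixed $H_1,\dots,H_n$. Differentiating (\ref{sep}) in the momenta gives
\begin{equation}\label{X}
X_1=\sum_{j=1}^n\frac{y_j}{\Delta_j}\,\p_j,\qquad y_j\p_j=\sum_{r=1}^n\lambda_j^{n-r}X_r.
\end{equation}
If $\cP$ is the space of polynomials of degree at most $n-2$, the trajectories on a level set of $H_1,\dots,H_n$ are therefore given by
\begin{equation}\label{abel}
\Omega_P\equiv\sum_{j=1}^n\frac{P(\lambda_j)\,d\lambda_j}{y_j}=0,\qquad P\in\cP.
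\end{equation}

Consider the systems for which
\begin{equation}\label{metric}
f_j=\varphi/m_j^2,\quad\mbox{$\varphi$ is a polynomial of degree at most $n+1$},\quad m_j\in\{1,2,\dots\},
\end{equation}
and one of the following holds:
\begin{itemize}
\item[a)] $U_j=W/\varphi$, where $W$ is a polynomial of degree at most $2n$;
\item[b)] $n=3$, $\varphi$ is not a square, and $U_j=U_0+\beta\sqrt\varphi$, with $\beta\neq0$ and any choice of the branch for each $j$;
\item[c)] $n=3$, $\varphi=Q^2$ for a polynomial $Q$, and $U_j=U_0+\beta_jQ$.
\end{itemize}
Here $\beta,\beta_j$ are constants, and $U_0$ is a polynomial of degree at most two, which merely shifts the $H_r$ by constants. We first construct additional integrals for these systems and then prove that the list is complete. We shall use the fact that if an integral is algebraic over a field of functions preserved by $X_1$, then the coefficients of its monic minimal polynomial are integrals too. Thus a full set of algebraic integrals yields a full set of rational ones.

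In case a) we follow \cite{ts20}, allowing singular curves. An irreducible projective curve has a generalized Jacobian, a commutative algebraic group whose invariant 1-forms correspond under the Abel map to the regular (dualizing) differentials of the curve \cite{ros}. We work over the algebraic closure of $\CC(H_1,\dots,H_n)$. Put $R=2(\varphi H-W)$ and regard $y^2=R(\lambda)$ as a curve of degree $2n$ in $\PP(1,1,n)$. Its regular differentials are $P\,d\lambda/y$, $P\in\cP$, and it contains the points $M_j=(\lambda_j,m_jy_j)$. The Abel map of the divisor $\sum m_jM_j$ pulls the invariant forms back to the $\Omega_P$. Hence it has rank $n-1$ and is constant on trajectories, which gives $n-1$ additional independent algebraic integrals.

In case b) put $z_j=\sqrt{\varphi(\lambda_j)}$ and $w_j=z_j\mu_j/m_j$. The points $M_j=(\lambda_j,w_j)$ lie on the irreducible plane quartic
\[
\bigl(H(\lambda)-U_0(\lambda)-\tfrac12w^2\bigr)^2=\beta^2\varphi(\lambda).
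\]
With $z=(H-U_0-\frac12w^2)/\beta$, its regular differentials are spanned by $d\lambda/(zw)$, $\lambda\,d\lambda/(zw)$ and $d\lambda/z$. The involution $\iota:w\mapsto-w$ reverses the first two and preserves the third. As $z_jw_j=m_jy_j$, the Abel map of $\sum m_j(M_j-\iota M_j)$ pulls the corresponding invariant forms back to $2\Omega_1$, $2\Omega_\lambda$ and $0$. This gives two additional independent integrals.

If all $m_j$ in a) are equal, say to 1, there are enough quadratic integrals, cf.\ \cite{ts10}. Take Jacobi's polynomials \cite{mum} $\chi(\xi)=\prod_j(\xi-\lambda_j)$, $v=-X_1\chi$ and $w=(R-v^2)/\chi$, where $v(\lambda_j)=y_j$. Let $w_0$ be the coefficient of $\xi^n$ in $w$. From $X_1R=0$ we find $2X_1v=w-w_0\chi$ and $X_1w=w_0v$, so the coefficients of
\begin{equation}\label{quad}
\chi(\xi)w(\eta)+\chi(\eta)w(\xi)+2v(\xi)v(\eta)
\end{equation}
are integrals, at most quadratic in momenta. In general $\chi,v,w$ are linearly independent, since at a general point with $\mu_1=0$ we have $\chi(\lambda_1)=v(\lambda_1)=0\neq w(\lambda_1)$. Hence (\ref{quad}) determines $(\chi,v,w)$ up to the group $O(3,\CC)$. The vector $(1,0,w_0)$ of coefficients of $\xi^n$ is fixed by $H_1$ and has a one-dimensional stabilizer. Therefore (\ref{quad}) and the $H_r$ contain $2n-1$ independent functions.

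In case c) there are enough polynomial integrals for all $m_j$; we exponentiate logarithmic angle variables as in \cite{ts08}. Put $w_j=Q(\lambda_j)\mu_j/m_j$ and let $s\in\PP^1$ be a root of $Q$, viewed as a binary quadratic form. Set $(x_j,v_j)=(1,w_j)/(\lambda_j-s)$, or $(x_j,v_j)=(\lambda_j,w_j)$ if $s=\infty$. Then $v_j^2=Ax_j^2+2B_jx_j+E_j$, where the coefficients are affine in the $H_r$ and $A$ does not depend on $j$. Moreover, $\sum m_j\,dx_j/v_j=\Omega_P$ for $P=-Q/(\lambda-s)$, or $P=Q$ if $s=\infty$. On a level set $d\log(Ax_j+B_j\pm\sqrt A\,v_j)=\pm\sqrt A\,dx_j/v_j$, so
\begin{equation}\label{prod}
\prod_{j=1}^3\bigl(Ax_j+B_j+\sqrt A\,v_j\bigr)^{m_j}+\prod_{j=1}^3\bigl(Ax_j+B_j-\sqrt A\,v_j\bigr)^{m_j}
\end{equation}
is a polynomial integral whose differential there is a nonzero multiple of $\Omega_P$. Two distinct roots thus give two independent integrals. If $s$ is a double root, then $B_j=B$ does not depend on $j$ either, and the second integral is $\sum m_jv_j$, with differential $\sum m_j(Ax_j+B)\,dx_j/v_j$.

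\medskip
We turn to the converse. From now on suppose that (\ref{sep}) has independent rational integrals $H_1,\dots,H_n,F_2,\dots,F_n$. Our first aim is to show that the system and these integrals are algebraic. Let $\cM$ be the field of meromorphic functions on the polydisc and $\cK\subset\cM(\mu)$ the field of rational integrals.

The transcendence degree of $\cK$ over $\CC$ is at most $2n-1$. (See \cite[\S8]{bkm} for related results on polynomial integrals, and \cite{kru} for the treatment of denominators.) Indeed, let $A_1/A_0,\dots,A_m/A_0\in\cK$ be algebraically independent, where $A_0,\dots,A_m\in\cM[\mu]$ have no common factor. Then $X_1A_i=\kappa A_i$ for a single $\kappa\in\cM[\mu]$ of degree at most one. The forms of degree $k$ in the $A_i$ make up a $\binom{k+m}{m}$-dimensional space of solutions of $X_1A=k\kappa A$, of degree $O(k)$ in momenta. Choose canonical coordinates $(x,p)$ centred at a general configuration point, with the metric equal to the unit matrix at $x=0$. Let $A^\circ$ be the part of lowest order in $x$ of the part of $A$ of highest degree in $p$. The $A^\circ$ span a space of the same dimension and satisfy $(p\cdot\p_x)A^\circ=0$. So $A^\circ$ is determined by its restriction to $x_1=0$. It is also a highest weight vector for the $\mathfrak{sl}_2$ generated by $p\cdot\p_x$ and $x\cdot\p_p$, whence $\deg_xA^\circ\leq\deg_pA^\circ$. It follows that $\binom{k+m}{m}=O(k^{2n-1})$, i.e., $m\leq2n-1$.

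Thus $\cK$ is algebraic over $\CC(H_1,\dots,H_n,F_2,\dots,F_n)$. The commuting fields $X_r$ preserve $\cK$, and independence means that $\det(X_rF_s)_{r,s\geq2}\neq0$. Let $D$ be any $\CC$-linear derivation of the abstract field $\cM$, extended to $\cM(\mu)$ by $DH_r=0$. There are unique $c_r(D)\in\cM(\mu)$ such that $D=\sum_{r\geq2}c_r(D)X_r$ on $F_2,\dots,F_n$, and hence on all of $\cK$. By (\ref{X}) we have $c_r(\p_j)=\lambda_j^{n-r}/y_j$. Computing the commutator $[\p_j,D]$ on $\cK$, we get
\[
\p_jc_r(D)-c_r([\p_j,D])=D(\lambda_j^{n-r}/y_j).
\]
Write each $F_s$ in lowest terms, with one coefficient of the denominator equal to 1. Let $\Sigma\subset\cM$ consist of all the coefficients, together with the $f_j$ and $U_j$. The derivations killing $\lambda_1,\dots,\lambda_n$ form an $\cM$-vector space stable under $[\p_j,\cdot]$, on which $c_r(D)$ depends only on $D|_\Sigma$, and does so linearly. Choose a basis $\mathbf D=(D_1,\dots,D_l)^T$ of this space modulo the derivations killing $\Sigma$. Then $\mathbf c_r=c_r(\mathbf D)$ satisfies
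\begin{equation}\label{conn}
\p_j\mathbf c_r-\Lambda_j\mathbf c_r=\lambda_j^{n-r}\,\mathbf D(1/y_j)
\end{equation}
for some matrices $\Lambda_j$ over $\cM$.

Take $r=n$, freeze the $\lambda_i$ with $i\neq j$ at general values, and drop the index $j$. On a small general disc choose an invertible holomorphic matrix $\Phi(\lambda)$ with $\Phi'=-\Phi\Lambda$. Then
\[
\p(\Phi\mathbf c_n)=\alpha_0u^{-1/2}+\alpha_1u^{-3/2},\qquad
\alpha_0=\Phi\,\mathbf D\bigl((2f)^{-1/2}\bigr),\quad\alpha_1=\tfrac12(2f)^{-1/2}\Phi\,\mathbf DU.
\]
For general values of the $H_r$ the vector $\Phi\mathbf c_n$ is meromorphic in $(\lambda,\sqrt u)$. Hence the right-hand side has zero integral over any circle that avoids the zeros of $u$ and encloses an even number of them. By continuity this holds for all values of the $H_r$. Since $n\geq3$, we may take for $H(\lambda)$ the quadratic Taylor polynomial of $U$ at a point $a$, plus $t(\lambda-a)^2$ with $t$ large. The integral becomes a residue at $a$, and we obtain
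\[
\alpha_0(a)\,t^{-1/2}+\dots+\tfrac{15}{8}\,\alpha_1(a)\bigl(U'''(a)/6\bigr)^2\,t^{-7/2}=0,
\]
where the dots stand for terms in $t^{-3/2}$ and $t^{-5/2}$. Therefore $\mathbf Df=0$, and either $\mathbf DU=0$ or $U$ is a polynomial, in which case $\mathbf DU=0$ again.

So $\mathbf D\mu_j=0$ and (\ref{conn}) is homogeneous. The part of $\mathbf c_r$ that is odd in $\mu_j$ satisfies the same equation. Now $\p_j\mu_j=(H'(\lambda_j)-U_j'-\frac12f_j'\mu_j^2)/(f_j\mu_j)$ has order exactly $-1$ along $\mu_j=0$. Hence $\p_j$ lowers any odd order by exactly two, whereas $\Lambda_j$ does not lower orders, and the odd part must vanish. Thus $\mathbf c_r$ is even in every $\mu_j$. On the other hand, the reflection $\mu\mapsto-\mu$ preserves $\cK$, commutes with $\mathbf D$ and reverses each $X_r$, so it reverses $\mathbf c_r$. We conclude that $\mathbf c_r=0$, whence $\mathbf DF_s=0$ and $\mathbf D$ kills $\Sigma$. An element killed by all derivations over $\CC(\lambda_1,\dots,\lambda_n)$ is algebraic over this field. Passing to minimal polynomials, and noting that the conjugates of a polynomial in $\mu$ are polynomials in $\mu$, we arrive at the following statement.

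\begin{lemma}
The functions $f_j$ and $U_j$ are algebraic. The integrals $F_2,\dots,F_n$ can be chosen with coefficients rational in all the $\lambda_j,f_j,U_j$, and polynomial in momenta if the original ones were.
\end{lemma}

Next we study the periods of the forms (\ref{abel}). Let $\Gamma_j$ be the compact Riemann surface with function field $\CC(\lambda,f_j,U_j)$. Let $\Gamma$ be the disjoint union of the $\Gamma_j$, and write $f,U$ for the resulting functions on $\Gamma$. Let $S\subset\Gamma$ consist of the zeros and poles of $f$ and $d\lambda$ and the poles of $U$. The vector $(1,\lambda,\dots,\lambda^{n-1},U)$, whose Hermitian length we denote by $\nu$, maps $\Gamma_j$ onto a curve $Y_j\subset\PP^n$, which is not a line since $n\geq3$. Each value $h\in\CC^n$ of $(H_1,\dots,H_n)$ defines a function $u=H(\lambda)-U$ and a hyperplane $u=0$. Let $\cB$ be the Zariski open set of those $h$ for which the hyperplane misses the image of $S$ and $u$ has only simple zeros.

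For $h\in\cB$ let $C_j$ be the smooth compact double cover $y^2=2fu$ of $\Gamma_j$. Let $C$ be the disjoint union of the $C_j$, and let $C_j^\circ$, $C^\circ$ be the parts lying over $\Gamma\setminus S$. These curves form topologically locally trivial families over $\cB$. For a meromorphic function $\psi$ put $\omega_\psi=\psi\,d\lambda/y$. Let $\cP_0\subset\cP_1\subset\cP$ be the spaces of those $P$ for which $\omega_P$ is holomorphic on $C$ and has at most simple poles on $C$, respectively. Finally, let $\cN\subset H_1(C^\circ,\QQ)$ consist of the cycles over which all $\omega_P$, $P\in\cP$, have periods vanishing identically in $h$. This subspace is invariant under monodromy. For \emph{very general} $h$, i.e., outside a countable union of proper analytic subsets, it contains every cycle over which these periods vanish at $h$.

Fix a very general $h$. Let $\theta=\psi\,d\lambda/y$ be a differential on $C$ which is holomorphic on $C^\circ$, has at most simple poles with imaginary residues, and satisfies $\mathrm{Re}\int_\gamma\theta=0$ for $\gamma\in\cN$. By Lemma 1, a general trajectory is an open part of an algebraic curve in $C_1\times\dots\times C_n$. Let $Z$ be the normalization of this curve and $\pi_j:Z\to C_j$ the projections. By (\ref{abel}), $\sum\pi_{j*}\gamma\in\cN$ for every cycle $\gamma$ on $Z$ avoiding the points over $S$. Hence $\sum\pi_j^*\theta$ has imaginary periods. Its residues are then both real and imaginary, so it is holomorphic, and therefore zero. By (\ref{X}) this says that $\sum_j\psi(M_j)/\Delta_j=0$ for general points $M_j\in C_j$. In other words, the $n$ values $\psi(M_j)$ are interpolated by a polynomial from $\cP$. Varying one point at a time, we see that this polynomial does not depend on the points.

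\begin{lemma}
For very general $h$, every differential $\theta$ with the above properties equals $\omega_P$ for some $P\in\cP_1$.
\end{lemma}

Every class in $H^1(C^\circ,\mathbb R)$ is the real part of a differential with at most simple poles and imaginary residues. For $x\in C\setminus C^\circ$ define $\rho_x\in\cP^*$ by $\rho_x(P)=\mathrm{res}_x\,\omega_P$. Given a $\QQ$-linear map $L:\cP^*\to\mathbb R$, apply Lemma 2 to the class $\gamma\mapsto L\bigl(P\mapsto\frac1{2\pi\mathrm i}\int_\gamma\omega_P\bigr)$. We get an element of $\cP_1$ whose differential has residues $L(\rho_x)$. Thus, for very general $h$,
\begin{equation}\label{res}
\dim_\QQ\sum_x\QQ\rho_x\leq\dim\cP_1-\dim\cP_0.
\end{equation}
Applied to holomorphic $\theta$, Lemma 2 shows that the annihilator $K\subset H^1(C,\CC)$ of $\cN$ is spanned by $\omega_P$ and $\overline{\omega_P}$, $P\in\cP_0$. This extends to all $h\in\cB$, since one inclusion is trivial and the dimensions are constant, as we now see.

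Let $\Psi$ be the space of meromorphic functions $\psi$ on $\Gamma$ for which $\omega_\psi$ is holomorphic, or equivalently square integrable. Rescale $u$ to $\hat u$ with a unit coefficient vector in $\CC^{n+1}$, and put
\[
\|\psi\|_h^2=\int_\Gamma\frac{|\psi\,d\lambda|^2}{|f\hat u|},\qquad
\|\psi\|^2=\int_\Gamma\frac{|\psi\,d\lambda|^2}{|f|\,\nu}\leq\|\psi\|_h^2.
\]
Near $S$ the functions $|\hat u|$ and $\nu$ are comparable, and the zeros of $u$ are simple, so the two norms are finite simultaneously. Hence $\Psi$ and $\cP_0=\cP\cap\Psi$ do not depend on $h\in\cB$.

Let $\Pi_h:\Psi\to\cP_0$ be the orthogonal projection for $\|\cdot\|_h$. The cup product is nondegenerate on $K$, so $H^1(C,\CC)=K\oplus K^\perp$. The space $K^\perp$ is Poincar\'e dual to the image of $\cN\otimes\CC$, and $\omega_\psi\in K^\perp$ exactly when $\Pi_h\psi=0$. This splitting is locally constant in $h$ and periods are holomorphic in $h$, so $\Pi_h$ is holomorphic on $\cB$. We have $\|\Pi_h\psi\|^2\leq\|\Pi_h\psi\|_h^2\leq\|\psi\|_h^2$. By unitary invariance, the mean of $\nu/|\hat u|$ over all hyperplanes is a finite constant, independent of the point of $\Gamma$. By Fubini's theorem, $\Pi_h\psi$ is thus square integrable on the projective space of hyperplanes. Square integrable holomorphic functions extend across analytic hypersurfaces, so $\Pi_h$ is constant, and we have proved

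\begin{lemma}
There is a splitting $\Psi=\cP_0\oplus\Psi'$, independent of $h$, such that $\omega_\psi\in K^\perp$ for all $\psi\in\Psi'$ and $h\in\cB$.
\end{lemma}

We now let the curve degenerate. Take a general point $x_1\in\Gamma$, and let $x_1,\dots,x_e$ be all points of $\Gamma$ with the same values of $\lambda$ and $U$. By the biduality theorem \cite[Ch.~1]{gkz}, the tangent hyperplanes of $Y_j$ form a hypersurface which is not a hyperplane and determines $Y_j$, and a general one has a single, ordinary, contact with $Y_j$. So there is a value $h^*$ for which $u$ has double zeros at the $x_i$, the other zeros are simple, and the hyperplane misses the image of $S$. As $h\to h^*$, the curve $C$ acquires nodes over the $x_i$, with vanishing cycles $\delta_i$ lying over small circles around them. For $\psi\in\Psi$ or $\psi\in\cP$, the periods of $\omega_\psi$ over the $\delta_i$ tend, up to a common nonzero factor, to
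\[
r(\psi)=\bigl(\psi(x_1)b_1,\dots,\psi(x_e)b_e\bigr),\qquad b_i=f(x_i)^{-1/2}.
\]
Let $V\subset\CC^e$ be the span of the intersection vectors $(\gamma\cdot\delta_i)_i$ of all cycles $\gamma$, and $V'\subset V$ the span of those with $\gamma\in\cN$. Both spaces are defined over $\QQ$.

We use standard facts on nodal curves \cite[Ch.~X]{acg}. If the limit of $C_j$ is irreducible, the entries of a vector of $V$ that belong to $\Gamma_j$ are arbitrary. If the limit splits into two copies of $\Gamma_j$, they satisfy one linear relation with coefficients $\pm1$. These are also the conditions for the existence of a differential on the normalization with prescribed opposite residues at simple poles over each node, and no other poles. The part of such a differential that is odd in $y$ has the same residues and equals $\omega_\psi$ with $\psi\in\Psi$. Hence $r(\Psi)=V$. Lemma 3 gives $r(\Psi')\subset V'$. Finally, by the Picard--Lefschetz formula the monodromy around $h^*$ adds $\pm\sum(\gamma\cdot\delta_i)\delta_i$ to a cycle $\gamma$. For $\gamma\in\cN$ this sum lies in $\cN$, so $\omega_1$ has zero period over it. With $\mathbf b=(b_1,\dots,b_e)$ and the standard bilinear form on $\CC^e$, we obtain
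\begin{equation}\label{V}
V=r(\cP_0)+V',\qquad r(\cP_0)\subset\CC\mathbf b,\qquad r(\Psi')\subset V',\qquad\mathbf b\perp V'.
\end{equation}

The classification follows from (\ref{res}) and (\ref{V}). In deriving it we may apply M\"obius transformations to $\lambda$, treating $f,U,H,y,P$ as forms of degrees $n+1,n-1,n-1,n,n-2$, respectively. They preserve the differentials $\omega_P$ and the list a)--c). Note also that if $\lambda$ has degree $d$ on $Y_j$, then $\deg Y_j\geq d(n-1)$, with equality only if $U=O(1+|\lambda|^{n-1})$.

\emph{Suppose first that $\cP_0=0$.} Then $\mathbf b\perp V$, while all $b_i\neq0$. Taking $x_1\in\Gamma_j$, we see that the limit of $C_j$ splits and that $f$ has the same value at all $x_i\in\Gamma_j$. So $\Gamma_j\to Y_j$ is birational. As the limit splits, $u$ has no simple zeros on $\Gamma_j$ at $h^*$, whence $\deg Y_j=2$. Therefore $n=3$, $d=1$, $U_j$ is a polynomial of degree at most two, and $f_j=Q_j^2$ with $Q_j$ rational. Thus $\omega_P=P\tau_j/\sqrt{2u_j}$ on $C_j$, where $\tau_j=d\lambda/Q_j$. We may assume that the poles of all $\tau_j$ are finite. Over a pole $s$ of order $k$, the residue of $\omega_1$ is $u_j(s)^{-1/2}$ times a rational function of $h$, which is nonzero as it has degree $k-1$ in $u_j'(s)$. Residues attached to different pairs $(s,U_j(s))$ branch along different hyperplanes in $h$. So each pair contributes a nonzero direct summand to the left-hand side of (\ref{res}).

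If all poles are simple, each $\tau_j$ has at least two of them. By (\ref{res}) it has exactly two, $s_1$ and $s_2$; the poles and the values $U_j(s_i)$ do not depend on $j$; and the residues of the $\tau_j$ have rational ratios. This is case c). If there is a multiple pole, then $\dim\cP_1\leq1$. By (\ref{res}) there is then just one pair $(s,U_j(s))$, and $\cP_1\neq0$. Hence each $\tau_j$ has a single pole, of order exactly two: $\tau_j=c_j\,d\lambda/(\lambda-s)^2$. The functionals $P\mapsto c_j(P/\sqrt{u_j})'(s)$ must be rational multiples of each other. Taking $P=\lambda-s$ and then $P=1$, we find that the $c_j$ have rational ratios and that $U_j'(s)$ does not depend on $j$. This is again case c).

\emph{Suppose now that $\cP_0\neq0$.} Then $r(\cP_0)=\CC\mathbf b$. The bilinear form is nondegenerate on $V'$, since $V'$ is defined over $\QQ$. So (\ref{V}) gives $\mathbf b\notin V'$ and $\CC\mathbf b=V\cap V'^\perp$. The ratios $b_i/b_1$ are therefore rational, and by continuity they stay constant as $x_1$ moves. Branches of $f_j$ over $Y_j$ are conjugate, so a constant ratio between them is a root of unity. Being positive, it equals 1, and $\Gamma_j\to Y_j$ is birational.

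Next, let $\psi\in\Psi$ satisfy $\psi(x_1)=\dots=\psi(x_e)$ for every general $x_1\in\Gamma$. Its component $\psi'\in\Psi'$ has $r(\psi')\in\CC\mathbf b\cap V'=0$ for every general $x_1$, so $\psi\in\cP_0$. Apply this to the function equal to a nonzero $P\in\cP_0$ on the $\Gamma_j$ with $Y_j=Y_1$, and to zero on the others. It follows that all $Y_j$ coincide. Thus all $\Gamma_j$ are copies of one curve $\Gamma_0$, and $f_j=\varphi/m_j^2$ for a function $\varphi$ on $\Gamma_0$ and positive integers $m_j$. Applying the same observation to functions that agree on all copies, we find that \emph{every} holomorphic differential on the curve $C_0:y^2=2\varphi u$ that is odd in $y$ has the form $P\,d\lambda/y$, $P\in\cP_0$. Let $g$ be the genus of $\Gamma_0$, $d$ the degree of $\lambda$ on it, and $2k$ the number of branch points of $C_0\to\Gamma_0$. Then
\begin{equation}\label{count}
1\leq\dim\cP_0=g-1+k\leq n-1,\qquad 2k\geq\deg Y_1\geq d(n-1).
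\end{equation}

If $d=1$, write $2\varphi u=T^2R_0$ with $T$ rational and $R_0$ a squarefree polynomial, $\deg R_0\leq2k$. The differentials $T\lambda^i\,d\lambda/y$, $0\leq i\leq k-2$, are holomorphic, so $T$ is a polynomial of degree at most $n-k$. Hence $\varphi u$ is a polynomial of degree at most $2n$ for all $h\in\cB$. This is case a).

Let $d\geq2$. If $g=0$, then $k=2$, because for $k\geq3$ the ratios of holomorphic differentials would generate the function field of $\Gamma_0$, forcing $d=1$. If $g\geq1$, then (\ref{count}) gives $g=1$, $d=2$, $k=n-1$ and $\cP_0=\cP$. The function $\lambda^{n-2}$, of degree $4(n-2)$ on $C_0$, is then a ratio of holomorphic differentials with $2(n-1)$ zeros each, so $n=3$. In both cases $n=3$, $d=k=2$, $\deg Y_1=4$, and the branch points are just the zeros of $u$. Consequently $U=U_0+\ell\sqrt\zeta$ with polynomials $U_0,\ell,\zeta$, where $\deg U_0\leq2$, $\deg(\ell^2\zeta)\leq4$, $\ell\neq0$, and $\zeta$ is squarefree and nonconstant. For $P\in\cP_0$, the poles of the quadratic differential $P^2d\lambda^2/\varphi=2u\,\omega_P^2$ on $\Gamma_0$ are bounded by those of $\lambda^2$.

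For $g=1$ the polynomial $\ell$ is constant. Taking $P=1$ and $P=\lambda$ shows that $d\lambda^2/\varphi$ is holomorphic, so $\varphi$ is proportional to $\zeta$, which is case b). For $g=0$ the bound on the poles has degree four and determines the quadratic differential up to a factor, namely $d\lambda^2/\zeta$. So $\varphi$ is proportional to $P_0^2\zeta$, where $P_0$ spans $\cP_0$. After a M\"obius transformation $P_0=\lambda$, and $\omega_1$ is proportional to $d\lambda/(\lambda\sqrt{\zeta u})$. Assume that $\ell(0)\neq0$. If $\zeta(0)\neq0$, then $U$ takes two different values over $\lambda=0$. For very general $h$ this gives two $\QQ$-independent residues, although $\dim\cP_1-\dim\cP_0\leq1$. If $\zeta(0)=0$, then in the local coordinate $\sqrt\zeta$ the form $\omega_1$ has a double pole, so that $\cP_1=\cP_0$, and its residue is a nonzero multiple of $\ell(0)$. Both possibilities contradict (\ref{res}). Hence $\ell$ is proportional to $\lambda$, and we are in case b) again. Altogether we have proved the following result.

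\begin{theorem}
Let $n\geq3$ and let $f_j\not\equiv0$ and $U_j$ be arbitrary analytic functions. The Benenti system (\ref{sep}) has $2n-1$ functionally independent integrals rational in momenta if and only if it satisfies (\ref{metric}) and one of the conditions a), b), c).
\end{theorem}

It remains to decide when the integrals can be chosen polynomial. In view of the above, we only need to consider systems with $\cP_0\neq0$ that are of type b), or of type a) with the $m_j$ not all equal. Fix a general $h$. Let $\cR$ be the algebra of restrictions to $\prod C_j^\circ$ of the polynomial integrals whose coefficients are rational on $\prod\Gamma_j$. It is stable under the $X_r$. By Lemma 1, it suffices to show that $\cR$ does not contain $n-1$ independent functions.

We first show that no $F\in\cR$ has poles on $\prod C_j^\circ$. Away from $S$ and the diagonals $\lambda_i=\lambda_j$, the Hamiltonian is holomorphic and the metric is nondegenerate. There $X_1$ would raise the order of a pole along any hypersurface of the configuration space, so the poles of $F$ lie in the diagonals. Suppose that a polar component lies in $\lambda_1=\lambda_2$. It is tangent to $(\lambda_1-\lambda_2)X_1$, so $y_2=-y_1$ on it, while the points of $C_3^\circ,\dots,C_n^\circ$ are unconstrained. After renumbering these, we can choose on it a point with $\lambda_1=\lambda_2=\lambda_3=a$ and $y_3^2\neq y_1^2$, the values $a,\lambda_4,\dots,\lambda_n$ being general. Indeed, in case a) we take $m_3\neq m_1$, and in case b) we choose a suitable branch of $\sqrt\varphi$ on $\Gamma_3$.

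Near this point the $\lambda_j$ are coordinates. At the point itself the local integrals $\int\Omega_P$ have rank $n-2$, and the one with $P=(\lambda-a)\prod_{j\geq4}(\lambda-\lambda_j)$ is critical. The common kernel of their differentials is the plane $\sum_{j\leq3}\xi_j/y_j=0$, $\xi_4=\dots=\xi_n=0$. On this plane the Hessian of the critical integral is a nonzero multiple of
\[
\sum_{j\leq3}\xi_j^2/y_j=y_1^{-2}(\xi_1-\xi_2)\bigl((y_1+y_3)\xi_1+(y_1-y_3)\xi_2\bigr).
\]
It is nondegenerate, with null directions $(1,1,0)$ and $(y_3-y_1,y_3+y_1,2y_3)$. By the Morse lemma with parameters, there are local coordinates $z_i$ in which the trajectories are the level curves of $z_1z_2,z_3,\dots,z_n$. The exchange $z_1\leftrightarrow z_2$ preserves each general level curve, which is connected, and hence preserves $F$. It also exchanges the null directions, so it maps the polar hypersurface $\lambda_1=\lambda_2$ to a polar hypersurface tangent to the second of them. But the three entries of that vector are distinct, so it is tangent to no diagonal, a contradiction.

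Being regular on a product of affine curves, each $F\in\cR$ is a finite sum of products of functions of one point. We now argue as for Levi-Civita's classical functional equation. Near a general base point define $\phi=\sum\phi_j(\lambda_j)\in\cP^*$ by $\phi_j(P)=\int\omega_P$, the integral being taken on $C_j$ from the base point. Then $F$ is a function of $\phi$, and $X_2,\dots,X_n$ act as the partial derivatives. The sum of any $n-1$ of the $\phi_j$ gives local coordinates on $\cP^*$. Hence for each $j$ there is a finite expansion
\[
F\bigl(\phi_j(\lambda_j)+v\bigr)=\sum_ia_i(\lambda_j)\,G_i(v)
\]
with linearly independent $a_i$. Repeated differentiation in $\lambda_j$ at the base point expresses the $G_i$ linearly through derivatives of $F$, so $G_i\in\cR$. Using this successively for $j=1,\dots,n-1$, we find that all small translates of $F$ lie in one finite-dimensional space. Thus $F$ is a finite sum $\sum_PE_P(\phi)e^{\phi(P)}$ with nonzero polynomials $E_P$.

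Applying differential operators with constant coefficients shows that every term of this sum, and every exponential in it, belongs to $\cR$. So $e^{\phi(P)}$ and $E_P(\phi)$ are rational functions on $\prod C_j$. The polynomial $E_P$ is then invariant under translation by the periods of $\phi$, and hence by their complex span. It therefore involves only those $\phi(P')$ for which $\omega_{P'}$ is exact. If $\cR$ contained $n-1$ independent functions, every $\omega_P$, $P\in\cP$, would consequently have the form $dG_0+\sum c_i\,d\log G_i$ with meromorphic $G_i$ on $C$. We may take the constants $c_i$ to be $\QQ$-independent. For $P\in\cP_0$ the absence of poles then forces all $G_i$ to be constant, contradicting $\cP_0\neq0$. This yields our second result.

\begin{theorem}
Under the assumptions of Theorem 1, the system (\ref{sep}) has $2n-1$ functionally independent integrals polynomial in momenta if and only if it satisfies (\ref{metric}) and either a) with $m_1=\dots=m_n$, or c). In the former case the integrals can be chosen at most quadratic.
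\end{theorem}

For equal $m_j$ the metrics (\ref{metric}) have constant curvature, see e.g.\ \cite{bm}. So for $n\geq4$ no Benenti system on a space of nonconstant curvature has a full set of polynomial integrals. Also for $n\geq4$, the rational integrals of \cite{ts20} for Benenti systems with unequal $m_j$ cannot all be replaced by polynomial ones.

The Hamiltonians $H_{i,1}^{(k)}$ of \cite{bs} have $f_j=\lambda^i$, with $U_j=\lambda^{n+k-1}$ for $k>0$, $U_j=0$ for $k=0$, and $U_j=\lambda^k$ for $k<0$. For $n\geq3$ and any integers $i,k$ they are therefore maximally superintegrable, in either sense, if and only if
\[
0\leq i\leq n+1,\qquad -i\leq k\leq n+1-i.
\]
These are exactly the cases proved or conjectured in \cite{bs}.

Our classification does not cover $n=2$, where the list is longer. For instance, for $n=2$, $f_j=\lambda^{-2}$ and $U_j=0$, the form $\Omega_1$ has an algebraic primitive, which is a third integral.

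We finish with an example from each exceptional family. In b) take $\varphi=\lambda$, $m_j=1$, $U_0=0$, and put $\lambda_j=s_j^2$, $p_j=2s_j\mu_j$. Then
\[
H_1=\frac18\sum_{j=1}^3\frac{p_j^2}{\prod_{i\neq j}(s_j^2-s_i^2)}-\frac\beta J,\qquad J=(s_1+s_2)(s_1+s_3)(s_2+s_3),
\]
and the metric is the flat metric $G_1$ of \cite{bs}. Let $w(s)=as^2+bs+c$ be the polynomial with $w(s_j)=p_j/2$, so that $a,b,c$ are linear in momenta, and put $\kappa=a^2-2H_1$. Differentiating the identity
\[
w(s)^2-2H(s^2)+2\beta s=\kappa\prod_{i=1}^4(s-s_i),\qquad s_4=-s_1-s_2-s_3-2ab/\kappa,
\]
along the flow and evaluating at $s_1,s_2,s_3$, we get $X_1w=\kappa(s-s_4)(s-s_1-s_2-s_3)/(4J)$. Hence
\[
F_2=\frac{b}{a^2-2H_1},\qquad F_3=s_1+s_2+s_3+\frac{2ab}{a^2-2H_1}
\]
are integrals. They are independent of each other and of the $H_r$, because the values of these five functions and of $a$ determine the point up to finitely many choices. By Theorem 2, for $\beta\neq0$ this system on a flat space does not have five independent polynomial integrals, whatever their degrees.

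In c) take $Q=1$ and $U_0=0$. For arbitrary constants $\beta_j$ and positive integers $m_j$, the Hamiltonian
\[
H_1=\sum_{j=1}^3\frac1{\Delta_j}\left(\frac{\mu_j^2}{2m_j^2}+\beta_j\right)
\]
commutes with $H_2$, $H_3$ and
\[
F_2=\mu_1+\mu_2+\mu_3,\qquad
F_3=\sum_\pm\prod_{j=1}^3\left(2H_1\lambda_j+H_2\pm\sqrt{2H_1}\,\frac{\mu_j}{m_j}\right)^{m_j}.
\]
Here $F_3$ is the integral (\ref{prod}). The square roots cancel in it, so all five independent integrals are polynomial in momenta.

\end{document}
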